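\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\gc}[2]{[\![#1,#2]\!]}
\renewcommand{\epsilon}{\varepsilon}

\title[First-order theory of unitary groups]{Distinguishing C*-algebras by the first-order theory of their unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an infinite dimensional unital prime C*-algebra can be recovered from its discrete unitary group by first-order formulas. Many C*-algebras, including the Cuntz algebras and the Jiang--Su algebra, are then characterized among all unital C*-algebras by a single sentence about their unitary groups. Whether the first-order theory of the unitary group determines every separable simple unital C*-algebra, as a real C*-algebra, is independent of ZFC.
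\end{abstract}

\maketitle

\section{Introduction}

We study how much of a unital C*-algebra is recorded in the first-order sentences true in its unitary group. The corresponding question for group isomorphisms goes back to Dye \cite{dye}, who treated von Neumann factors. Al-Rawashdeh, Booth, and Giordano \cite{abg} answered it for classes of simple nuclear C*-algebras by way of their classification. Chand and Robert \cite{cr} used automatic continuity and Lie theory in the traceless case. Fogang Takoutsing and Robert \cite{fr} extended that method to separable prime C*-algebras that have bounded commutators generation, a full square-zero element, and no representations of dimension 1 or 2. For these, an abstract isomorphism of unitary groups yields an isomorphism of real C*-algebras.

All of these arguments start from a map between the two groups. Here we assume only that the groups satisfy the same sentences. Results of this kind are known for matrix groups \cite{malcev,bunina} and for infinite dimensional linear groups \cite{tolstykh}. Their proofs rely on involutions or elementary matrices, which a C*-algebra need not supply. For instance, $-1$ is the only involution in the unitary group of a projectionless C*-algebra.

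We write $\U(A)$ for the unitary group of $A$ and $\U_0(A)$ for its identity component. Both are treated as discrete groups, and logic always means classical first-order logic. Two structures are \emph{elementarily equivalent} if they satisfy the same sentences. For interpretations, see \cite[Chapter 5]{hodges}.

\begin{theorem}\label{main1}
Let $A$ and $B$ be unital prime C*-algebras. The following are equivalent:
\begin{enumerate}[(i)]
\item $\U(A)$ and $\U(B)$ are elementarily equivalent as groups.
\item $A$ and $B$ are elementarily equivalent as rings with involution.
\end{enumerate}
Both conditions hold if $\U_0(A)$ and $\U_0(B)$ are elementarily equivalent. Moreover, one fixed system of formulas without parameters interprets $A$ in $\U(A)$, and in $\U_0(A)$, for every infinite dimensional unital prime C*-algebra $A$.
\end{theorem}

An interpretation without parameters carries isomorphisms to isomorphisms. So, as a by-product, primeness is the only hypothesis needed in the statements about $\U$ and $\U_0$ in \cite[Theorem 1.2]{fr}. Recall that prime unital C*-algebras are isomorphic as real C*-algebras exactly when $A\cong B$ or $A\cong B^{op}$ \cite[Lemma 2.7]{fr}.

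The proof of Theorem \ref{main1} uses no topology on the group and no Lie algebra. We first recognize the eigenspaces of a unitary from its centralizer, in the spirit of Rubin's reconstruction of a space from its homeomorphism group \cite{rubin}. We then recover addition from graphs of partial isometries. This idea comes from the coordinatization method of von Staudt and von Neumann, which also underlies Dye's theorem.

For separable C*-algebras, the theory of the unitary group sees far more than Theorem \ref{main1} suggests. Let $\mathcal P$ be the free unital $*$-algebra over $\Q(i)$ on countably many generators, identified with $\N$ by a recursive enumeration. A \emph{code} of a separable unital C*-algebra $A$ is a sequence $\gamma(p)=\|\pi(p)\|$, where $\pi\colon\mathcal P\to A$ is a unital $\Q(i)$-linear $*$-homomorphism with dense range (cf.\ \cite{ftt}). A code determines $A$ up to isomorphism. We call a class of separable unital C*-algebras \emph{describable} if it consists of the algebras with a code satisfying a given parameter-free formula of second-order arithmetic. Informally, its definition may quantify over integers and over any objects coded by real numbers.

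\begin{theorem}\label{main2}
Let $\mathcal C$ be a describable class of separable, unital, prime, infinite dimensional C*-algebras without 1-dimensional representations. There is a sentence $\sigma$ in the language of groups such that, for every unital C*-algebra $B$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\sigma$ holds in $\U(B)$.
\item $\sigma$ holds in $\U_0(B)$.
\item $B$ or $B^{op}$ belongs to $\mathcal C$.
\end{enumerate}
\end{theorem}

Here $B$ is not assumed to be separable or prime. The class $\mathcal C$ may be the isomorphism class of a Cuntz algebra $\mathcal O_n$, the CAR algebra, the Jiang--Su algebra $\mathcal Z$, or $C^*_r(\mathbb F_n)$ for $n\geq2$. Each of these is therefore singled out among all unital C*-algebras by one sentence about its unitary group. Likewise, one sentence says that $B$ is separable, simple, nuclear, and infinite dimensional.

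Nothing like this holds in the continuous logic of \cite{mtc}, where a C*-algebra has the same theory as its ultrapowers. The closest analogue known to us is the first-order rigidity of homeomorphism groups of compact manifolds, due to Kim, Koberda, and de la Nuez Gonz\'alez \cite{kkn}.

It remains to ask whether \emph{every} separable simple unital C*-algebra is determined, as a real C*-algebra, by the theory of its unitary group. If ZFC is consistent, it cannot decide this.

\begin{theorem}\label{main3}
\begin{enumerate}[(i)]
\item Assume the axiom of constructibility. Then separable unital prime C*-algebras with elementarily equivalent unitary groups are isomorphic as real C*-algebras.
\item In a forcing extension by one Cohen real, there are unital Kirchberg algebras $A$ and $B$ in the UCT class such that $\U(A)$ and $\U(B)$ are elementarily equivalent, but $K_0(A)\not\cong K_0(B)$.
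\end{enumerate}
\end{theorem}

The set-theoretic steps in the proof follow Ajtai's treatment of second-order equivalence \cite{ajtai}. A similar dichotomy for homeomorphism groups of noncompact manifolds is due to Hanson, Koberda, de la Nuez Gonz\'alez, and Rosendal \cite{hknr}.

We do not know how far primeness can be relaxed in Theorem \ref{main1}. That theorem applies to all von Neumann factors, but we have not obtained a counterpart of Theorem \ref{main2} for factors with separable predual.

\emph{Notation conventions}: We write $[x,y]=xy-yx$ and $\gc{u}{v}=uvu^{-1}v^{-1}$. The centralizer of $g$ in a group $G$ is $C_G(g)$. For a C*-subalgebra $D\subseteq A$, we let $\U_0(D)\subseteq 1+D$ be the group generated by the unitaries $e^{ih}$ with $h\in D_{sa}$.

\section{From groups to kernels to rings}\label{sec2}

In this section $A$ is a unital, prime, infinite dimensional C*-algebra, and $G$ is a group with $\U_0(A)\subseteq G\subseteq \U(A)$. Since $G$ spans $A$, its center is $\T$.

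A \emph{commutation formula} is a formula in the language of groups in which every atomic subformula says that two words commute. In this section, \emph{definable} means defined in $G$ by a commutation formula that has no parameters and does not depend on $A$ or $G$. We shall name various objects by tuples from $G$. A relation between such objects is called definable if the corresponding relation between their names is.

For $b\in A$, we call the closed right ideal $\ker b=\{x\in A:bx=0\}$ a \emph{kernel}. Finite intersections of kernels are kernels, since $\ker b\cap\ker b'=\ker(b^*b+b'^*b')$. Taking $u=\exp(i\epsilon b^*b)$ with $\epsilon>0$ small, we see that
\begin{equation}\label{fixker}
\text{every kernel equals }\ker(u-1)\text{ for some }u\in \U_0(A).
\end{equation}
For a kernel $R$, the hereditary subalgebra $D_R=R\cap R^*$ is prime, and $R=\overline{D_RA}$. Let $\E$ be the set of kernels $R$ for which $D_R$ is noncommutative. A kernel containing a member of $\E$ belongs to $\E$.

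We say that $a=a'$ \emph{on} a set $I\subseteq A$ if $(a-a')I=0$. A unitary $u$ is \emph{scalar on} $I$ if $u=\lambda$ on $I$ for some $\lambda\in\T$. If $u$ is scalar on a kernel $R$, then it commutes with $D_R$. Distinct \emph{eigenspaces} $R,R'$ of $u$, that is, kernels of the form $\ker(u-\lambda)$, satisfy $R^*R'=0$. If $u$ is not scalar on $I$, then the closed ideal $\{f\in C(\T):f(u)I=0\}$ has at least two common zeros. In that case there are real valued $f_1,f_2\in C(\T)$ with
\begin{equation}\label{split}
f_1f_2=0,\qquad f_1(u)I\neq 0,\qquad f_2(u)I\neq 0.
\end{equation}

We use the following consequence of Herstein's theory of Lie ideals.

\begin{theorem}[{\cite[Theorem 1.5 (i)]{robert}}]\label{herstein}
Let $L$ be a subspace of a C*-algebra $D$ with $[L,D]\subseteq L$. Then the closed two-sided ideal generated by $[L,D]$ is the closure of $[L,D]+[L,D]^2$.
\end{theorem}

\begin{lemma}\label{scalar}
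Let $R$ be a nonzero kernel and let $D=D_R$.
\begin{enumerate}[(i)]
\item A unitary that commutes with a nonzero closed ideal of $D$ is scalar on $R$.
\item Let $t$ be a unitary with $tR=R$ that is not scalar on $R$. A unitary that commutes with $\gc{t}{k}$ for all $k\in \U_0(D)$ is scalar on $R$.
\item If $t$ and $t'$ are both as in (ii), then $t'$ fails to commute with $ktk^{-1}$ for some $k\in \U_0(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u$ commute with such an ideal $I$. Since $D$ is hereditary, $DAI\subseteq I$. Suppose that $u$ is not scalar on $I$. Choose $f_1,f_2$ as in \eqref{split} and $x_j\in I$ with $f_j(u)x_j\neq0$. As $u$ commutes with $x_1Ax_2\subseteq I$, we get $f_1(u)x_1Ax_2f_2(u)=0$, contradicting primeness. So $u=\lambda$ on $I$. Then $(u-\lambda)DAI=0$, and primeness gives $(u-\lambda)D=0$.

(ii) We have $tDt^*=D$, so the elements $\gc{t}{k}-1$ generate a C*-subalgebra $L$ of $D$. The identity
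\[
k'\gc{t}{k}k'^{-1}=\gc{t}{k'}^{-1}\gc{t}{k'k}
\]
shows that $L$ is invariant under conjugation by $\U_0(D)$. Differentiating along one-parameter groups, we get that $[L,D]\subseteq L$ and that $tht^*-h\in L$ for all $h\in D_{sa}$.

By (i), $tht^*-h\neq0$ for some $h\in D_{sa}$. This element is not central in $D$. Otherwise, $D$ being prime, it would be a nonzero multiple of a unit of $D$, whereas $h$ and $tht^*$ have the same spectrum in $D$. Thus $[L,D]\neq0$. By Theorem \ref{herstein}, $L$ contains a nonzero closed ideal of $D$. Now apply (i).

(iii) Otherwise $t'$ commutes with every $\gc{t}{k}$, contrary to (ii).
\end{proof}

We can now name the members of $\E$. Call a pair $(g,t)\in G^2$ \emph{admissible} if the following hold:
\begin{itemize}
\item $t$ is a noncentral element of $C_G(g)$;
\item whenever neither of $k_1,k_2\in C_G(g)$ commutes with $t$, there is $k\in C_G(g)$ such that $k_1$ does not commute with $kk_2k^{-1}$.
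\end{itemize}
Admissibility is definable. Put $\Sigma(g,t)=\{\gc{t}{k}:k\in C_G(g)\}$.

\begin{lemma}\label{names}
Let $(g,t)$ be admissible. Exactly one eigenspace $R$ of $g$ satisfies $\Sigma(g,t)\subseteq 1+D_R$. It belongs to $\E$, and $u\in G$ is scalar on $R$ if and only if $u$ commutes with $\Sigma(g,t)$. Every member of $\E$ arises in this way.
\end{lemma}

\begin{proof}
Let $C$ be the C*-algebra of elements of $A$ that commute with $g$. Let $I\neq0$ be the closed ideal of $C$ generated by $[t,C]$. Note that $\Sigma(g,t)\subseteq 1+I$.

Suppose that $g$ is not scalar on $I$, and choose $f_1,f_2$ as in \eqref{split}. Since $f_j(g)$ is central in $C$, there is $c_j\in C_{sa}$ with $[t,f_j(g)c_j]\neq0$. For small $\epsilon>0$, the element $k_j=\exp(i\epsilon f_j(g)c_j)$ of $C_G(g)$ does not commute with $t$. All $C_G(g)$-conjugates of $k_j$ lie in $1+f_j(g)C$. So those of $k_2$ commute with $k_1$, which contradicts admissibility.

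Hence $I\subseteq D_R$ for some eigenspace $R$ of $g$. It is unique, because $\Sigma(g,t)\neq\{1\}$ and distinct eigenspaces are orthogonal. The algebra $D_R$ is an ideal of $C$. If $t$ commuted with $D_R$, then
\[
[t,c]d=[t,cd]-c[t,d]=0\qquad(c\in C,\ d\in D_R).
\]
This would give $ID_R=0$, and so $I=0$. Thus $t$ does not commute with $D_R$, and in particular it is not scalar on $R$. Commutative ideals of a C*-algebra are central, so $R\in\E$. Since $\U_0(D_R)\subseteq C_G(g)$, the assertion about $u$ follows from Lemma \ref{scalar} (ii).

Finally, let $R\in\E$. By \eqref{fixker}, $R=\ker(g-1)$ for some $g\in G$. Choose a noncentral element $t$ of $\U_0(D_R)$. An element of $C_G(g)$ that does not commute with $t$ preserves $R$ and is not scalar on $R$. So $(g,t)$ is admissible by Lemma \ref{scalar} (iii). Also $\Sigma(g,t)\subseteq1+D_R$, as required.
\end{proof}

From now on we use $(g,t)$ as a name for $R$. Conjugating it by $h\in G$ gives a name for $hR$. For $R,R'\in\E$ and $u\in G$, we write $R\sim_uR'$ if $u$ equals one and the same scalar on $R$ and on $R'$.

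\begin{lemma}\label{sim}
The relation $R\sim_uR'$ is definable.
\end{lemma}

\begin{proof}
Let $\Sigma,\Sigma'$ be the sets attached to names of $R,R'$. By Lemma \ref{names}, we can express that $u$ is scalar on $R$ and on $R'$, say with values $\lambda$ and $\mu$. We claim that $\lambda=\mu$ if and only if there are $x\in\Sigma$, $x'\in\Sigma'$, and $k\in C_G(u)$ such that $x$ does not commute with $kx'k^{-1}$.

If $\lambda\neq\mu$, then $x-1$ and $kx'k^{-1}-1$ lie in the orthogonal algebras $D_{\ker(u-\lambda)}$ and $D_{\ker(u-\mu)}$, so they commute.

Suppose that $\lambda=\mu$, and put $R''=\ker(u-\lambda)$. Some $x\in\Sigma$ fails to commute with $D_R$. Indeed, otherwise Lemma \ref{names} would make every element of $\U_0(D_R)$ scalar on $R$, and $D_R$ would be commutative. Choose $x'\in\Sigma'$ in the same way. Both $x$ and $x'$ preserve $R''$ and are not scalar on it. Lemma \ref{scalar} (iii) provides $k\in \U_0(D_{R''})\subseteq C_G(u)$.
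\end{proof}

Next we produce a supply of unitaries. Let $e$ be a positive contraction such that $E=\ker(1-e)$ belongs to $\E$. If $x^*x=e$, then $xE=\ker(1-xx^*)$. This kernel belongs to $\E$, since $d\mapsto xdx^*$ embeds $D_E$ in $D_{xE}$. If also $y^*y=e$ and $x^*y=0$, we define
\[
s(x,y)=\exp\Big(\frac{i\pi}{2}(x-y)(x-y)^*\Big)\in \U_0(A).
\]
Since $(x-y)^*(x-y)=2e$, this unitary equals $1$ on $\ker(x-y)^*$, and
\begin{equation}\label{swap}
\ker(s(x,y)+1)=(x-y)E\in\E.
\end{equation}
As $(x-y)^*(x+y)=0$, it follows that $s(x,y)$ exchanges $xb$ and $yb$ for every $b\in E$.

Given unitaries $u_1,\dots,u_n$, a \emph{frame} for them is a tuple $x_0,\dots,x_k\in A$ such that, for some $e$ and $E$ as above,
\[
x_i^*x_j=\delta_{ij}e\quad(0\leq i,j\leq k),\qquad x_i^*u_lx_0=0\quad(1\leq i\leq k,\ 1\leq l\leq n).
\]

\begin{lemma}\label{room}
Let $u_1,\dots,u_n\in\U(A)$ and $k\geq1$.
\begin{enumerate}[(i)]
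\item For every nonzero $a\in A$, there is a frame $x_0,\dots,x_k$ with $ax_0E\neq0$.
\item For all $R_1,\dots,R_m\in\E$, there are a frame $x_0,\dots,x_k$ and members $R_j'\subseteq R_j$ of $\E$ such that $x_i^*R_j'=0$ and $(u_lx_0)^*R_j'=0$ for all $i,j,l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $pAp=\C p$ for some nonzero projection $p$. By primeness, $\mathcal K(H)\subseteq A\subseteq \mathcal B(H)$ with $H$ infinite dimensional. A kernel belongs to $\E$ exactly when it contains a projection of rank two. For (i), let $x_0=e$ be a projection of rank two with $ae\neq0$. For (ii), choose projections $e_j\in R_j$ of rank two and put $R_j'=e_jA$. Then let $x_0=e$ be a projection of rank two with range orthogonal to all $e_jH$ and $u_l^*e_jH$. In both cases, let $x_1,\dots,x_k$ be partial isometries with initial projection $e$. Choose their ranges orthogonal to each other and to $eH$, the $u_leH$, and, in (ii), the $e_jH$.

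Suppose now that there is no such $p$. Then every nonzero hereditary subalgebra is noncommutative, so every nonzero kernel belongs to $\E$. We use the following fact:
\begin{quote}
Given nonzero $x,y\in A$ and any $c\in A$, there are nonzero $x'\in xA$ and $y'\in yA$ with $x'^*cy'=0$.
\end{quote}
To prove it, we may assume that $z=x^*cy\neq0$. There are $b_1,b_2$ with $zb_1,zb_2\neq0$ and $b_2^*z^*zb_1=0$. Indeed, if $z^*z$ has two nonzero spectral values, we use functional calculus. Otherwise $z^*z$ is a multiple of a projection $p$, and we take two nonzero orthogonal positive elements of $pAp$. Put $y'=yb_1$ and $x'=xzb_2$. Then $x'^*cy'=0$, while $x^*cy'\neq0$ and $x'^*cyb_2\neq0$. This proves the fact.

Start with nonzero elements $r_j\in R_j$ and $y_0=\dots=y_k=1$, except that in (i) we take $y_0=a^*$. Applying the fact finitely many times, we arrange that
\[
y_i^*y_{i'}=0\ \ (i\neq i'),\qquad y_i^*u_ly_0=0\ \ (i\geq1),\qquad y_i^*r_j=0,\qquad (u_ly_0)^*r_j=0.
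\]
Each application preserves the relations already obtained.

By primeness, some product $z=y_k^*b_ky_{k-1}^*\cdots b_1y_0^*$ is nonzero. Write $z=p_iq_i$, where $p_i$ is the initial segment ending with $y_i^*$. Then $|p_i|q_i\in\overline{y_iA}$ and $(|p_i|q_i)^*(|p_i|q_i)=z^*z$. Choose a continuous $f\geq0$ such that $tf(t)^2\leq1$, with equality near $t=\|z\|^2$. The elements $x_i=|p_i|q_if(z^*z)$ form a frame.

In (i), $x_0E$ is a nonzero subset of $\overline{a^*A}$, on which left multiplication by $a$ is injective. In (ii), let $R_j'$ be the intersection of $R_j$ with all $\ker x_i^*$ and $\ker(u_lx_0)^*$. It is nonzero because it contains $r_j$.
\end{proof}

We cannot expect the relation ``$g=1$ on $R$'' to be definable in $G$. If $\chi\colon G\to\T$ is a homomorphism that is trivial on $\T$, then $g\mapsto\chi(g)g$ is an automorphism, and it need not preserve this relation. We therefore construct a second copy of $G$ in which the relation is definable. If $g\in G$ equals the scalar $\lambda$ on $R\in\E$, put
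\[
\langle g,R\rangle=\bar\lambda g\in G.
\]
Note that $\langle g,R\rangle^{-1}=\langle g^{-1},R\rangle$.

\begin{lemma}\label{phases}
Every element of $G$ has the form $\langle g_1,R_1\rangle\langle g_2,R_2\rangle$. For each $m$, the relation
\begin{equation}\label{prod}
\langle g_1,R_1\rangle\cdots\langle g_m,R_m\rangle=1
\end{equation}
between the pairs $(g_j,R_j)$ is definable.
\end{lemma}

\begin{proof}
Let $u\in G$, and choose a frame $x_0,x_1,x_2$ for $u$. The unitary $w=s(x_1,ux_0)s(x_0,x_1)$ equals $u$ on $x_0E$ and equals $1$ on $x_2E$. Hence $u=\langle w,x_2E\rangle\langle w^{-1}u,x_0E\rangle$.

We claim that \eqref{prod} holds if and only if $g_1\cdots g_m$ is central and there are $w_1,\dots,w_m\in G$ and $O,X,R_1',\dots,R_m'\in\E$ satisfying
\begin{equation}\label{local}
\begin{gathered}
R_j\sim_{g_j}R_j',\qquad O\sim_{w_j}R_j',\qquad R_j'\sim_{w_j^{-1}g_j}g_{j+1}\cdots g_mX\qquad(1\leq j\leq m),\\
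O\sim_{w_1\cdots w_m}X.
\end{gathered}
\end{equation}
These conditions are definable by Lemma \ref{sim}. They are unchanged when the $g_j$ and $w_j$ are multiplied by scalars, so we may assume that $g_j=1$ on $R_j$.

Suppose that the conditions hold, and normalize $w_j$ to be $1$ on $O$. Then $g_j=w_j=1$ on $R_j'$, and so $w_j=g_j$ on $g_{j+1}\cdots g_mX$. It follows that $g_1\cdots g_m=w_1\cdots w_m=1$ on $X$. Since $g_1\cdots g_m$ is a scalar, it is $1$.

Conversely, suppose that $g_1\cdots g_m=1$. Apply Lemma \ref{room} (ii) with $k=1$ to $R_1,\dots,R_m$ and the unitaries $u_j=g_j\cdots g_m$. Put $u_{m+1}=1$ and
\[
X=x_0E,\qquad O=R_1',\qquad w_j=s(x_1,u_jx_0)\,s(u_{j+1}x_0,x_1).
\]
Then $w_j=g_j$ on $u_{j+1}X$, and $w_j=1$ on each of $R_1',\dots,R_m'$. This gives \eqref{local}.
\end{proof}

Let $\widetilde G$ denote the group $G$ with its elements named by the expressions $\langle g_1,R_1\rangle\langle g_2,R_2\rangle$. By Lemma \ref{phases}, equality and multiplication in $\widetilde G$ are definable. So is the relation ``$u=1$ on $R$'' for $u\in\widetilde G$, as it says that $u=\langle g,R\rangle$ for some $g$. We can then express ``$u=u'$ on $vR$'' as ``$v^{-1}u'^{-1}uv=1$ on $R$''. The element $-1$ is definable as the only central involution of $\widetilde G$.

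We now recover addition.

\begin{lemma}\label{sums}
For each $n\geq2$, the relation $u_1+\dots+u_n=0$ on $\widetilde G$ is definable.
\end{lemma}

\begin{proof}
Consider the following conditions on $c,v,w,s_1,\dots,s_n\in\widetilde G$ and $Y,\Delta\in\E$:
\begin{enumerate}[(a)]
\item $c^n=1$ on $Y$, and $c=1$ on $\Delta$.
\item Every element of $\widetilde G$ that equals $1$ on $cY,\dots,c^nY$ equals $1$ on $\Delta$.
\item For each $i$, we have $s_ic^i=u_iv$ and $s_iu_iv=c^i$ on $Y$.
\item For each $i$, we have $s_i=-1$ on some member of $\E$, and $w=1$ on every such member.
\end{enumerate}
They are definable. We show that $\sum_i u_i=0$ if and only if (a)--(d) always imply that $w=1$ on $\Delta$.

Suppose that $\sum_iu_i=0$ and that (a)--(d) hold. Let $y\in Y$. By (c), the element $c^iy-u_ivy$ lies in $\ker(s_i+1)$. By (d), this kernel belongs to $\E$ and is annihilated by $w-1$. Summing over $i$, we get
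\[
(w-1)Py=0,\qquad\text{where }P=c+c^2+\dots+c^n.
\]
By (a), $Pc^jy=Py$ for all $j$. So the kernel of $(w-1)P$ contains every $c^jY$. By \eqref{fixker} and (b), it contains $\Delta$. Since $P=n$ on $\Delta$, we conclude that $w=1$ on $\Delta$.

Suppose now that $a=\sum_iu_i\neq0$. Choose a frame $x_0,\dots,x_n$ for $u_1,\dots,u_n$ with $ax_0E\neq0$, and put
\begin{gather*}
Y=x_nE,\qquad \Delta=(x_1+\dots+x_n)E,\qquad v=s(x_n,x_0),\\
c=s(x_1,x_2)s(x_2,x_3)\cdots s(x_{n-1},x_n),\qquad s_i=s(x_i,u_ix_0).
\end{gather*}
Here $\Delta\in\E$, because $x=n^{-1/2}(x_1+\dots+x_n)$ satisfies $x^*x=e$. For $b\in E$, the unitary $c$ permutes $x_1b,\dots,x_nb$ cyclically, with $c^ix_nb=x_ib$. Also $vx_nb=x_0b$. So (a), (b), and (c) hold.

Put $z_i=x_i-u_ix_0$ and $q=1-\sum_{j=1}^nz_jx_j^*$. Since $x_j^*z_i=\delta_{ij}e$ for $i,j\geq1$, we have
\[
qz_ib=0,\qquad q(x_1+\dots+x_n)b=ax_0b\qquad(b\in E).
\]
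Choose $w\in\U_0(A)$ with $\ker(w-1)=\ker q$. By \eqref{swap}, $\ker(s_i+1)=z_iE$, so the first equation gives (d). The second shows that $w$ is not $1$ on $\Delta$.
\end{proof}

\begin{theorem}\label{interpret}
The ring with involution $A$ is interpreted in $G$ by commutation formulas that have no parameters and do not depend on $A$ or $G$.
\end{theorem}

\begin{proof}
A selfadjoint element of norm at most $2$ has the form $u+u^*$ with $u\in\U_0(A)$. Hence every element of $A$ can be written as
\[
\frac{u_1+u_2+u_3+u_4}{z_1+z_2},
\]
where $u_i\in\widetilde G$, the elements $z_1,z_2\in\widetilde G$ are central, and $z_2\neq-z_1$. We use these expressions as names. Clear denominators in each of the relations
\[
a=a',\qquad a+a'=a'',\qquad aa'=a'',\qquad a^*=a'.
\]
Each then says that a sum of a fixed number of elements of $\widetilde G$ is zero, these elements being words in the names and $-1$. Lemma \ref{sums} applies.
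\end{proof}

Thus every sentence $\tau$ about rings with involution has a translation $\tau^\sharp$. It is a commutation sentence that holds in $G$ if and only if $\tau$ holds in $A$.

\section{From rings to arithmetic to C*-algebras}

Let $A$ again be a unital, prime, infinite dimensional C*-algebra, now regarded as a ring with involution. Its center is $\C$, and the selfadjoint part of its center is $\R$. Positivity is defined by the formula $\exists b\,(a=b^*b)$. The norm $\|a\|$ is the least $t\geq0$ with $a^*a\leq t^2$. The spectrum $\mathrm{sp}(a)$ is defined through invertibility. All formulas in this section are independent of $A$. We shall use that an infinite dimensional C*-algebra has a selfadjoint element with infinite spectrum.

\begin{lemma}\label{integers}
The subset $\N=\{0,1,\dots\}$ of $A$ is defined by a formula without parameters.
\end{lemma}

\begin{proof}
Consider the following property of $r\in\R$: there is $x\in A$ such that $r\in\mathrm{sp}(x)$, and every nonzero real $t\in\mathrm{sp}(x)$ satisfies $t\geq1$ and $t-1\in\mathrm{sp}(x)$. Repeatedly subtracting $1$ shows that such an $r$ lies in $\N$.

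Conversely, let $r\in\N$. Choose a selfadjoint $h$ and distinct points $\lambda_0,\dots,\lambda_r$ of its spectrum. Let $f$ be a continuous function with $f(\lambda_j)=j$ whose imaginary part vanishes only at these points. Then $x=f(h)$ satisfies $\mathrm{sp}(x)\cap\R=\{0,\dots,r\}$.
\end{proof}

So $A$ contains a definable copy of $(\R,+,\cdot,\N)$, which is the standard model of second-order arithmetic. In this structure, a sequence of reals can be coded by one real, with a definable decoding map.

\begin{corollary}\label{infinite}
There is a commutation sentence $\sigma_\infty$ that holds in every group $G$ as in Section \ref{sec2} and fails in $\U(M_n(\C))$ for every $n$.
\end{corollary}

\begin{proof}
Theorem \ref{interpret} and Lemma \ref{integers} give commutation formulas that interpret $(\N,+,\cdot)$ in $G$. Let $\sigma_\infty$ say that these formulas interpret a model of Robinson's arithmetic, which is finitely axiomatized. No model of Robinson's arithmetic has a decidable theory \cite{tmr}. On the other hand, $\U(M_n(\C))$ is interpreted without parameters in the real field. By Tarski's theorem, every structure so interpreted has a decidable theory.
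\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\U(A)$ is definable in $A$, (ii) implies (i). Suppose that (i) holds, or that $\U_0(A)$ and $\U_0(B)$ are elementarily equivalent. By Corollary \ref{infinite}, $A$ and $B$ are both finite dimensional or both infinite dimensional. In the second case, (ii) follows from Theorem \ref{interpret}, which also gives the last assertion of the theorem. In the first case, $A=M_n(\C)$ and $B=M_m(\C)$. The largest number of pairwise commuting solutions of $u^2=1$ is $2^n$ in $\U(A)$ and $2^m$ in $\U(B)$. Hence $n=m$.
\end{proof}

For the other two theorems, we need to quantify over sequences of elements of $A$. This is done by assigning real coordinates to the elements of $A$.

\begin{lemma}\label{code}
There is a formula $\mathrm{Code}(\gamma)$ without parameters, where $\gamma$ ranges over sequences of reals, that holds in $A$ if and only if $A$ is separable and $\gamma$ is a code of $A$ or of $A^{op}$.
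\end{lemma}

\begin{proof}
Given $b\in A$ and $h\in A_{sa}$, put $Y_n=b\ker(h-1/n)$ for $n\geq1$. If $Y_n\neq0$ and $a\in A_{sa}$, define the real number
\[
\nu_n(a)=\inf\{t\in\R: y^*ay\leq t\,y^*y\text{ for all }y\in Y_n\}.
\]
Call $(b,h)$ \emph{good} if all $Y_n$ are nonzero and the map $a\mapsto(\nu_n(a))_n$ is injective on $A_{sa}$. By Lemma \ref{integers}, the number $\nu_n(a)$ is a definable function of $(b,h,n,a)$, and goodness is a first-order condition.

We show that a good pair exists if $A$ is separable. Let $(c_n)_n$ be dense in the set of selfadjoint elements $c$ with $\max\mathrm{sp}(c)=1$. Put $x_n=(c_n-\frac12)_+\neq0$. By functional calculus, there are nonzero positive contractions $e_n,e_n'$ such that $e_n'e_n=e_n$ and the $e_n'$ are pairwise orthogonal. By primeness, there are $b_n$ with $x_nb_ne_n^2\neq0$, and we may assume that $\|x_nb_ne_n\|\leq2^{-n}$. Put
\[
h=\sum_n\frac1n e_n',\qquad b=\sum_nx_nb_ne_n.
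\]
Then $e_n\in\ker(h-1/n)$, and $e_m\ker(h-1/n)=0$ for $m\neq n$. Hence $0\neq Y_n\subseteq x_nA$.

Let $a\neq a'$ be selfadjoint. Exchanging them if necessary, we may write $a-a'=\mu c$ with $\mu>0$ and $\max\mathrm{sp}(c)=1$. Choose $n$ with $\|c-c_n\|<\frac14$. For $y\in x_nA$ we have $y^*c_ny\geq\frac12y^*y$, and so $y^*cy\geq\frac14y^*y$. It follows that $\nu_n(a)\geq\nu_n(a')+\mu/4$. Thus $(b,h)$ is good.

Now let $(b,h)$ be any good pair, and let $j$ be a central element with $j^2=-1$. An element $a_1+ja_2$ of $A$, with $a_1,a_2$ selfadjoint, is determined by the numbers $\nu_n(a_1)$ and $\nu_n(a_2)$. So every map $\pi\colon\mathcal P\to A$ is coded by one real, and $\pi(p)$ is a definable function of that real and of $p,b,h,j$.

Let $\mathrm{Code}(\gamma)$ say that there are a good pair, such an element $j$, and a real coding a map $\pi$ with the following properties:
\begin{itemize}
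\item $\pi$ is a unital homomorphism of rings with involution, and $\pi(i)=j$;
\item for every $a\in A$ and $\epsilon>0$ there is $p$ with $\|a-\pi(p)\|<\epsilon$;
\item $\gamma(p)=\|\pi(p)\|$ for all $p$.
\end{itemize}
These conditions force $A$ to be separable. For separable $A$, the choice $j=i$ gives exactly the codes of $A$. The choice $j=-i$ gives the codes of the conjugate algebra, which is isomorphic to $A^{op}$.
\end{proof}

Theorem \ref{main2} also involves C*-algebras that are not prime. Let $\sigma_{\mathrm{pr}}$ be the commutation sentence saying that the group is nonabelian and that, for all noncentral $u$ and $v$, some conjugate of $v$ fails to commute with $u$. It holds in the groups of Section \ref{sec2}, by Lemma \ref{scalar} (iii) with $R=A$.

\begin{lemma}\label{reduction}
Let $B$ be a unital C*-algebra, and let $G$ be $\U(B)$ or $\U_0(B)$. Let $J$ be the closed ideal generated by $[B,B]$, and let $I$ be its annihilator.
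\begin{enumerate}[(i)]
\item $G$ and its image in $\U(B/I)$ satisfy the same commutation sentences.
\item If $\sigma_{\mathrm{pr}}$ holds in $G$, then $B/I$ is nonzero and prime.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $I\cap J=0$, two elements of $G$ commute if and only if their images do. Now use induction on formulas.

(ii) As $G$ is nonabelian, $J\neq0$, and so $B/I\neq0$. Suppose that $K_1,K_2$ are closed ideals that properly contain $I$ and satisfy $K_1K_2\subseteq I$. The ideals $L_j=K_j\cap J$ are nonzero, and $L_1L_2=0$.

If an ideal $L$ is central, then $[a,b]x=[a,bx]=0$ for all $a,b\in B$ and $x\in L$, so that $L\subseteq I$. Hence neither $L_j$ is central. Choose $u_j\in\U_0(L_j)$ that is not central in $G$. Every conjugate of $u_2$ commutes with $u_1$, contradicting $\sigma_{\mathrm{pr}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Phi$ be a formula describing $\mathcal C$. Let $\tau$ be the sentence $\exists\gamma\,(\mathrm{Code}(\gamma)\wedge\Phi(\gamma))$, with $\Phi$ read in the definable copy of $(\R,+,\cdot,\N)$. Let $\sigma$ be the conjunction of $\sigma_{\mathrm{pr}}$, $\sigma_\infty$, $\tau^\sharp$, and the sentence saying that there is exactly one central involution. By Theorem \ref{interpret} and Lemma \ref{code}, (iii) implies (i) and (ii).

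Conversely, suppose that $\sigma$ holds in $G=\U(B)$ or in $G=\U_0(B)$. Let $I$ and $J$ be as in Lemma \ref{reduction}, and put $A=B/I$. Then $A$ is prime. The image $G_0$ of $G$ lies between $\U_0(A)$ and $\U(A)$, and it satisfies $\sigma_\infty$ and $\tau^\sharp$. By Corollary \ref{infinite}, $A$ is infinite dimensional. By Theorem \ref{interpret} and Lemma \ref{code}, $A$ or $A^{op}$ belongs to $\mathcal C$.

In particular, $A$ has no 1-dimensional representations. Its commutative quotient $B/(I+J)$ is therefore zero, so $B=I\oplus J$. If $I$ were nonzero, then $G$ would contain the three central involutions $(-1,1)$, $(1,-1)$, and $(-1,-1)$. Thus $B=A$.
\end{proof}

\emph{Note}: The examples mentioned in the introduction are simple, isomorphic to their opposites, and describable.
\begin{itemize}
\item For $\mathcal O_n$ and the CAR algebra, one code is the largest C*-seminorm on $\mathcal P$ that vanishes on a certain recursive set of relations.
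\item For $C^*_r(\mathbb F_n)$, one code is given by $\|x\|=\lim_k\mathrm{tr}((x^*x)^k)^{1/2k}$, where $\mathrm{tr}$ is the canonical trace on the group ring.
\item The algebra $\mathcal Z$ is the unique infinite dimensional, unital, simple, monotracial inductive limit of prime dimension drop algebras \cite{js}. This statement quantifies only over objects coded by reals. So do the definition of simplicity and the completely positive approximation property.
\end{itemize}

\emph{Note}: The assumption on 1-dimensional representations in Theorem \ref{main2} is needed. Let $A\neq\C$ be a unital prime C*-algebra with a character $\chi$, and put
\[
B=\{(a,f)\in A\oplus C[0,1]:f(0)=\chi(a)\}.
\]
Then $\U(B)\cong\U(A)\times V$, where $V=C_0((0,1],\R)$. The character splits off $\T$ as a direct factor of $\U(A)$, and $\T\times V\cong\T$ by the structure theory of divisible abelian groups. So $\U(B)\cong\U(A)$, although $B$ is not prime.

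\begin{proof}[Proof of Theorem \ref{main3}]
(i) Let $A$ and $B$ be as in the statement. By the proof of Theorem \ref{main1}, we may assume that both are infinite dimensional. They are elementarily equivalent as rings with involution. Under the axiom of constructibility, the reals have a well-ordering that is definable without parameters in second-order arithmetic \cite[Chapter 25]{jech}. The same is then true of sequences of reals. For $p\in\mathcal P$ and $q\in\Q$, consider the statement
\[
\text{``the least }\gamma\text{ with }\mathrm{Code}(\gamma)\text{ satisfies }\gamma(p)<q\text{''}.
\]
It is a sentence about rings with involution, so it has the same truth value in $A$ and in $B$. Hence the least $\gamma$ is the same for both algebras. By Lemma \ref{code}, $A$ is isomorphic to $B$ or to $B^{op}$.

(ii) Let $\mathcal O$ be the unital UCT Kirchberg algebra with $K_0(\mathcal O)=\mathbb Z$, $[1]=0$, and $K_1(\mathcal O)=0$. For a set $S$ of primes, define the unital UCT Kirchberg algebra
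\[
A_S=\mathcal O\otimes\bigotimes_{p\in S}M_p(\C).
\]
By the Kirchberg--Phillips theorem \cite{phillips}, $M_p(\mathcal O)\cong\mathcal O$. So changing $S$ by finitely many primes does not change the isomorphism class of $A_S$.

The group $K_0(A_S)$ is the subgroup of $\Q$ generated by $1$ and the numbers $1/p$ with $p\in S$. Each of its nonzero elements is divisible by all but finitely many primes in $S$, and by only finitely many primes in the complement $S^c$. Thus $K_0(A_S)\not\cong K_0(A_{S^c})$.

Now let $S$ be Cohen generic over the ground model $M$, and work in $M[S]$. Suppose that a sentence $\sigma$ holds in $\U(A_S)$. This is forced by some condition $r$, which decides the membership of finitely many primes. Modify $S^c$ on these primes to obtain a set $S'$ that agrees with $r$. Then $S'$ is also Cohen generic over $M$, and $M[S']=M[S]$. Therefore $\sigma$ holds in $\U(A_{S'})\cong\U(A_{S^c})$. Since $\sigma$ was arbitrary, $\U(A_S)$ and $\U(A_{S^c})$ are elementarily equivalent.
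\end{proof}

\end{document}
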